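\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\demo{\noindent{\bf Proof.} }
\def\ZZ{{\mathbb Z}}
\def\AA{{\mathbb A}}
\def\SS{{\mathbb S}}
\def\N{{\mathcal N}}
\def\C{{\mathcal C}}
\def\S{{\mathbf S}}

\begin{document}

\title{Sharp bounds for the number of knots with a common cyclic branched cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed hyperbolic $3$-manifold is a cyclic branched cover of at most nine inequivalent knots in $\S^3$, and of at most three if double covers are disregarded. Both numbers are optimal; the best previous bound was fifteen. They come from a result on finite groups acting on arbitrary closed $3$-manifolds. We deduce that an irreducible $3$-manifold is a cyclic branched cover of odd prime order of at most three knots, and that $\S^3$ is the only closed $3$-manifold which is a cyclic branched cover of a knot for four distinct odd prime orders.
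\end{abstract}

\section{Introduction}

A knot $K\subset\S^3$ and an integer $n\ge2$ determine a closed $3$-manifold, the $n$-fold cyclic cover of $\S^3$ branched along $K$, and different pairs $(K,n)$ may give the same manifold. For a hyperbolic manifold and a fixed $n$, the extent of this ambiguity has long been known: there are at most two knots if $n>2$ (Zimmermann \cite{Z}) and at most nine if $n=2$ (Reni \cite{Re}).

The problem with varying $n$ was studied by Reni and Zimmermann \cite{RZ}, and Mecchia \cite{Me2} conjectured that a universal bound exists. Boileau, Franchi, Mecchia, Paoluzzi and Zimmermann \cite{BFMPZ} proved the conjecture with the bound fifteen. This is the sum of a bound of nine for the orders which are powers of two \cite{Re,Me1} and a bound of six for the other orders. Fifteen is still the number recorded in the recent notes \cite{Pa}. Our first result gives the best possible bound.

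\begin{Theorem}\label{t:hyp}
A closed hyperbolic $3$-manifold is a cyclic branched cover of at most nine inequivalent knots in $\S^3$. It is a cyclic branched cover of order greater than two of at most three inequivalent knots.
\end{Theorem}

Unless a boundary is mentioned, $3$-manifolds are closed, connected and oriented. Diffeomorphisms, including equivalences of knots, preserve orientation, and group actions are smooth and faithful.

The deck group of a cyclic branched cover $M\to\S^3$ of a knot will be called a \emph{hyperelliptic} group. If $M$ is hyperbolic, the orbifold theorem \cite{BLP} conjugates each such group into the finite group $Isom^+(M)$, and conjugate groups give equivalent knots. Theorem~\ref{t:hyp} is therefore contained in the next statement, which also shows that at most four different orders occur; nine were allowed so far \cite{Pa}.

\begin{Theorem}\label{t:main}
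Let $G$ be a finite group acting on a $3$-manifold $M\neq\S^3$. The hyperelliptic subgroups of $G$ form at most nine conjugacy classes, and those of order greater than two form at most three.
\end{Theorem}

For irreducible manifolds in general no bound exists, either for order two or for composite orders \cite{BFMPZ}. For odd prime orders the bound six was obtained in \cite{BFMPZ}, and the bound three was known for integral homology spheres \cite{BPZ,BP}. We remove the homological hypothesis.

\begin{Theorem}\label{t:irr}
An irreducible $3$-manifold is a cyclic branched cover of odd prime order of at most three inequivalent knots in $\S^3$.
\end{Theorem}

Two characterisations of the $3$-sphere follow. The first extends the main result of \cite{BPZ} to all $3$-manifolds. It also settles the question, stated as open in \cite[Section 6]{Pa}, whether the bound of six odd primes is optimal.

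\begin{Corollary}\label{c:primes}
A $3$-manifold is $\S^3$ if and only if there are four distinct odd primes $p$ for which it is the $p$-fold cyclic branched cover of a knot.
\end{Corollary}

\begin{Corollary}\label{c:groups}
A $3$-manifold is $\S^3$ if and only if some finite group acting on it has at least ten conjugacy classes of hyperelliptic subgroups, or at least four of order greater than two.
\end{Corollary}

The proof in \cite{BFMPZ} is mainly group theoretical and uses the classification of finite simple groups. We work instead with the singular set of the orbifold $M/G$. Of the classification we need only the Gorenstein--Harada theorem, which enters through Mecchia's results \cite{Me2}. The idea of counting involutions by the edges of a singular graph comes from Mecchia and Reni \cite{MR}. To exclude the groups $PSL_2(q)$ we adapt Thurston's dimension estimate for representation varieties (see \cite{CS}) to deformations of representations over finite fields, in the spirit of Mazur \cite{Ma} and of Boston and Ellenberg \cite{BE}. A related result of Zimmermann, reported in \cite{Me3}, says that $\AA_5$ is the only non-abelian simple group that can contain a hyperelliptic subgroup of order two.

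None of the bounds can be lowered. Kawauchi \cite{Ka} produced nine knots with the same hyperbolic double branched cover. Hyperbolic manifolds covering three knots with orders greater than two come from \cite{RZ} (see \cite[Section 1]{BFMPZ}). For distinct odd primes $p,q,r$, the Brieskorn sphere $\Sigma(p,q,r)$ covers three torus knots with orders $p$, $q$ and $r$.

Section~\ref{s:sketch} outlines the proof of Theorem~\ref{t:main}. Section~\ref{s:rot} recalls the local properties of rotations, Section~\ref{s:orb} studies the quotient orbifold, and Section~\ref{s:groups} contains the group theory. Theorem~\ref{t:main} is proved in Section~\ref{s:proof} and Theorem~\ref{t:irr} in Section~\ref{s:irr}.

\section{Sketch of the proof of Theorem~\ref{t:main}}\label{s:sketch}

\begin{definition}
A \emph{rotation} of $M$ is a non-trivial periodic diffeomorphism whose non-trivial powers all have the same circle, the \emph{axis}, as fixed-point set. A rotation $\psi$, and the group $H=\langle\psi\rangle$, are \emph{hyperelliptic} if the space $M/H$ is $\S^3$. We say that $H$ is \emph{large} if $|H|>2$, and \emph{of odd type} if $|H|$ is not a power of two. We say that $H\le G$ is \emph{invertible in $G$} if some element of $G$ reverses its axis.
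\end{definition}

The basic observation is that the orbifold group of $M/G$ becomes finite when the meridian of one hyperelliptic axis is killed. The axes of large non-invertible subgroups project to disjoint circles. Four such classes would therefore give a spherical orbifold whose singular set is a three-component link with all labels at least three. No such orbifold exists.

Suppose next that $G$ is generated by large hyperelliptic subgroups and that one of them is invertible. Then a certain subgraph of the singular set is a non-empty forest. From its leaves we get a point fixed by $\AA_4$, and a rotation of order two in $O^2(G)$, the subgroup generated by the elements of odd order. By \cite{Me2}, either $G$ has a small non-central chief factor or it involves $PSL_2(q)$ with $q\ge11$. A deformation argument excludes the second alternative. In the first, only two odd primes divide hyperelliptic orders, and the bound three follows.

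Finally, if a hyperelliptic involution is present, there are at most nine classes of involutions with fixed points. We show that there are at most six when $G$ also has a hyperelliptic subgroup of odd order. This gives the bound nine.

\section{Rotations and their properties}\label{s:rot}

Until the end of Section~\ref{s:proof}, $G$ is a finite group acting on $M\ne\S^3$. We fix an invariant metric, so that point stabilisers are subgroups of $SO(3)$. The facts in this section are essentially known (compare \cite[Section 3]{BFMPZ} and \cite{RZ}); we include the short proofs.

\begin{remark}\label{r:norm}
Let $H\le G$ be generated by a rotation. The stabiliser of its axis is $\N_G(H)$, which is also the normaliser of each non-trivial subgroup of $H$. The elements preserving the orientation of the axis form an abelian group $A(H)$ of rank at most two. The other elements of $\N_G(H)$, the \emph{inversions} of $H$, are involutions. Each has two fixed points on the axis and inverts every element of $A(H)$. In particular $\C_G(C)=A(H)$ whenever $C\le H$ and $|C|>2$.
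\end{remark}

\begin{Lemma}\label{l:basic}
Let $H\le G$ be hyperelliptic.
\begin{enumerate}
\item $H$ is the pointwise stabiliser of its axis. Hence $A(H)/H$ is cyclic, $\N_G(H)/H$ is cyclic or dihedral, and distinct hyperelliptic subgroups intersect trivially.
\item For each prime $p$, $A(H)$ has at most one subgroup of order $p$ which is generated by a rotation and is not contained in $H$.
\item Every inversion of $H$ is a rotation.
\end{enumerate}
\end{Lemma}

\demo
The branch knot $K\subset M/H$ is non-trivial because $M\neq\S^3$. By the solution of the Smith conjecture, no non-trivial periodic map fixes it pointwise. This gives Part 1.

Two subgroups as in Part 2 have the same image in $A(H)/H$, and this image fixes a single circle of $\S^3$. Their axes are $H$-invariant and disjoint from the axis of $H$, so each is the full preimage of that circle. Thus the axes coincide, and so do the subgroups.

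An inversion $t$ induces an involution of $\S^3$ whose axis is cut by $K$ into two arcs. The preimage of these arcs in $M$ consists of arcs joining the two fixed points of $t$ on the axis of $H$. The closed $1$-manifold $Fix(t)$ is a union of such arcs, so it is connected.
\qed

\begin{Lemma}\label{l:sylow}
Let $C$ be a subgroup of odd prime order $p$ of a hyperelliptic group $H\le G$, and let $P\ge C$ be a $p$-subgroup of $G$. Then $P\le A(H)=\C_G(P)$, and at most two subgroups of order $p$ of $P$ are generated by rotations. Moreover $\N_G(P)\cap\N_G(H)$ has index at most two in $\N_G(P)$, so $|\N_G(P):A(H)|$ divides four.
\end{Lemma}

\demo
The group $\N_P(C)$ lies in $A(H)$, so it has at most two subgroups of order $p$ generated by rotations. Its normaliser in $P$ permutes them and, $p$ being odd, normalises $C$. Hence $\N_P(C)=P$. The rest follows from Remark~\ref{r:norm}, since $\N_G(P)$ permutes the same subgroups.
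\qed

\begin{remark}\label{r:so4}
We write elements of $SO(4)=(\S^3\times\S^3)/\pm(1,1)$ as $[a,b]$, and denote by $F_l$ and $F_r$ the two projections to $SO(3)$ of a subgroup $F$. The element $[a,b]$ has fixed points in $\S^3$ exactly when $a$ and $b$ are conjugate. In that case both projections have the same order as $[a,b]$. The kernel of $F\to F_l$ is identified with a subgroup of $\S^3$ by $b\mapsto[1,b]$. If $F$ is finite and $F_l$, $F_r$ are cyclic, then $F$ lies in a maximal torus. The rotations in a maximal torus have only two possible axes.
\end{remark}

\begin{Lemma}\label{l:two}
Suppose that $G$ contains a hyperelliptic $2$-group, and let $S$ be a Sylow $2$-subgroup of $G$. Then every involution of $G$ with fixed points is a rotation. The group $S$ embeds in $SO(4)$ so that each subgroup has fixed-point sets of the same dimension in $M$ and in $\S^3$. It contains at most two large hyperelliptic subgroups, and they commute.
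\end{Lemma}

\demo
The manifold $M$ is a $\ZZ/2$-homology sphere \cite{Go}. The first assertion follows from Smith theory, and the second is the theorem of Dotzel and Hamrick \cite{DH}. The groups $S_l$ and $S_r$ are cyclic or dihedral, so all rotations of order at least four in $S$ lie in one maximal torus. Two hyperelliptic subgroups with the same axis in $\S^3$ have the same axis in $M$, and hence coincide.
\qed

\section{The quotient orbifold}\label{s:orb}

Let $\Gamma$ be the orbifold fundamental group of $M/G$. With $\pi=\pi_1(M)$ we have an exact sequence $1\to\pi\to\Gamma\to G\to1$. The singular set $\Sigma$ of $M/G$ is a disjoint union of circles and trivalent graphs; we count the circles among its edges. Each edge is labelled by the order of its stabiliser, which is generated by a meridian. The group $\Gamma$ is obtained from the fundamental group of the complement of $\Sigma$ by killing the corresponding power of each meridian.

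At a vertex, three suitably based meridians have product $1$ and generate the stabiliser. The vertex is \emph{dihedral} if its labels are $(2,2,n)$, and \emph{polyhedral} if they are $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. A polyhedral vertex exists exactly when a subgroup $\AA_4$ of $G$ fixes a point.

\begin{Lemma}\label{l:erase}
Let $H\le G$ be hyperelliptic, with preimage $\Gamma_H$ in $\Gamma$. Then $\pi$ lies in the normal closure of a meridian of the axis of $H$, and $\pi=[\pi,\Gamma_H]$. If in addition $G$ is generated by elements with fixed points, then the underlying space of $M/G$ is $\S^3$.
\end{Lemma}

\demo
The group $\Gamma_H$ is the orbifold group of a labelled knot in $\S^3$. It is therefore normally generated by a meridian $\mu$, and $\Gamma_H=\pi\rtimes\langle\mu\rangle$. The quotient $\Gamma_H/[\pi,\Gamma_H]=\pi/[\pi,\Gamma_H]\times\langle\mu\rangle$ is abelian, hence generated by $\mu$, so its first factor is trivial. Under the last hypothesis, the subgroup of $\Gamma$ generated by the elements with fixed points contains $\pi$ and maps onto $G$, so it is $\Gamma$. The space $M/G$ is then simply connected \cite{A}, and is $\S^3$ by Perelman's theorem.
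\qed

\begin{remark}\label{r:cycle}
Let $\Sigma_2$ be the union of the edges with even label. If the underlying space is $\S^3$, Alexander duality gives $Hom(\Gamma,\ZZ/2)\cong H_1(\Sigma_2;\ZZ/2)$. A simple closed curve in $\Sigma_2$ corresponds to the homomorphism which is non-trivial precisely on the meridians of its edges. If $G$ has a hyperelliptic subgroup, all these homomorphisms factor through $G$ by Lemma~\ref{l:erase}.
\end{remark}

\begin{Lemma}\label{l:count}
Let a finite group act on a $3$-manifold, possibly $\S^3$, so that the quotient has underlying space $\S^3$ and no polyhedral vertex. Let $d$ be the first Betti number of $\Sigma_2$. Then there are at most $\max(1,3d-3)$ conjugacy classes of involutions with fixed points.
\end{Lemma}

\demo
The vertices of $\Sigma_2$ have valence two or three. At a vertex of valence two the labels are $(2,2,n)$ with $n$ odd, and the two edges of $\Sigma_2$ carry conjugate involutions. After forgetting these vertices, it is enough to count edges. A circle has one edge, and a connected trivalent graph with Betti number $b$ has $3b-3$. Summing over the components gives the bound.
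\qed

\subsection{Non-invertible subgroups}

\begin{Proposition}\label{p:link}
Suppose that $G$ is generated by elements with fixed points, and that $H_1,H_2,H_3$ are pairwise non-conjugate large hyperelliptic subgroups, none of them invertible in $G$. Then every hyperelliptic subgroup of $G$ is conjugate to some $H_i$.
\end{Proposition}

\demo
Put $n_i=|H_i|$. The stabiliser of a point on the axis of $H_i$ does not reverse this axis, so it is either $H_i$, or $\AA_4$ with $n_i=3$. In the second case both edges labelled $3$ at the corresponding vertex belong to the image of the axis. This image is thus a simple closed curve $L_i\subset\Sigma$, and the three curves are disjoint.

Consider the orbifold with underlying space $\S^3$, singular set $L_1\cup L_2\cup L_3$ and labels $n_i$. Its group $F$ is the quotient of $\Gamma$ by the meridians of all other edges. Assume that there is a fourth class of hyperelliptic subgroups. Then $F$ is a quotient of $G$ by Lemma~\ref{l:erase}, so it is finite. A sphere meets each $L_i$ an even number of times, so there is no bad $2$-suborbifold. By geometrisation \cite{BLP,DL}, the orbifold is $\S^3/F$ with $F\le SO(4)$. Note that
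$$F^{ab}=\ZZ/n_1\oplus\ZZ/n_2\oplus\ZZ/n_3.$$

The groups $F_l$ and $F_r$ are generated by elements of orders $n_i\ge3$, so each is cyclic or polyhedral. They are not both cyclic, since the singular set has three components. Say $F_l$ is $\AA_4$, $\SS_4$ or $\AA_5$. The $n_i$ then lie in $\{3\}$, $\{3,4\}$ or $\{3,5\}$ respectively.

The abelianisation of a finite subgroup of $\S^3$ is cyclic or $(\ZZ/2)^2$. Applying this to the kernel of $F\to F_l$, we see that $F^{ab}$ has a subgroup $B$, cyclic or isomorphic to $(\ZZ/2)^2$, of index $3$, $2$ or $1$ respectively. In the first case $F^{ab}=(\ZZ/3)^3$, and in the other cases two of the $n_i$ are equal. Hence $B$ contains $(\ZZ/3)^2$, $(\ZZ/5)^2$ or $\ZZ/4\oplus\ZZ/2$, a contradiction.
\qed

\subsection{Invertible subgroups}

\begin{Proposition}\label{p:forest}
Suppose that $G$ is generated by large hyperelliptic subgroups, and that one of them is invertible in $G$. Then $\Sigma$ has a polyhedral vertex, and $O^2(G)$ contains a rotation of order two.
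\end{Proposition}

\demo
Call an edge \emph{large} if its stabiliser is a large hyperelliptic subgroup. Let $\Phi$ be the union of the edges of $\Sigma_2$ which are not large. By Remark~\ref{r:cycle}, a cycle in $\Phi$ would give a surjection $G\to\ZZ/2$ killing all large hyperelliptic subgroups. So $\Phi$ is a forest.

A point where an inversion meets a large axis gives a vertex of $\Sigma$, and every vertex lies on an edge labelled $2$. Thus $\Phi$ is non-empty and has a leaf. A dihedral vertex has valence at least two in $\Phi$, so this leaf is polyhedral.

Assume now that $O^2(G)$ contains no rotation of order two. Let $\Phi'\subset\Phi$ consist of the edges whose meridians have non-trivial image in the $2$-group $G/O^2(G)$. Consider a vertex at which the axis of a large hyperelliptic group $H$ is reversed. Its stabiliser is not $\AA_5$, for otherwise an inversion of $H$ would lie in $O^2(G)$, against Lemma~\ref{l:basic}. Nor is it $\SS_4$ with $|H|=4$, for otherwise the involution of $H$ would lie in $\AA_4\le O^2(G)$. So the stabiliser is dihedral, or it is $\SS_4$ and $|H|=3$. In both cases each edge labelled $2$ at this vertex carries an inversion of $H$, and therefore belongs to $\Phi'$. In particular $\Phi'$ is non-empty.

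Take a leaf of $\Phi'$. The product of the three meridians at this vertex is trivial, so a second one has non-trivial image in $G/O^2(G)$. The corresponding edge has even label and is not in $\Phi'$, so it is large. An axis of even order is reversed in every non-cyclic finite subgroup of $SO(3)$. By the previous paragraph the vertex is dihedral and has valence two in $\Phi'$, a contradiction.
\qed

\subsection{Linear fractional quotients}

\begin{Proposition}\label{p:deform}
Suppose that $G$ contains a hyperelliptic subgroup $H$. Let $q\ge7$ be an odd prime power, and let $\bar\rho:G\to PGL_2(q)$ be a homomorphism whose image contains $PSL_2(q)$. Then $\bar\rho$ maps every point stabiliser to a cyclic group.
\end{Proposition}

\demo
Let $k$ be an algebraic closure of $\mathbb F_q$ and $\ell$ its characteristic. Let $\Lambda$ be the ring of Witt vectors of $k$ with a primitive $\ell$th root of unity adjoined. It is a discrete valuation ring of characteristic zero with residue field $k$. We regard $\bar\rho$ as a homomorphism $\Gamma\to SL_2(k)/\pm1$ which is trivial on $\pi$, and assume that some point stabiliser has non-cyclic image.

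\smallskip
\noindent{\bf Step 1: a presentation.}
Delete from $\Sigma$ the edges whose meridians are killed by $\bar\rho$. The remaining graph has no vertex of valence one, and we forget the vertices of valence two. We are left with $c\ge0$ circles and a trivalent graph with $e$ edges; by our assumption, $e>0$.

The exterior $X$ of this graph and these circles has $\chi(X)=-e/3$, and it has a boundary component which is not a torus. Hence $X$ is obtained from a collar of its $c$ boundary tori (from a ball, if $c=0$) by attaching handles of index one and two. So $\pi_1(X)$ has a presentation with $g$ generators and $h$ relators, where
$$3h+e=3g-3,$$
and where $c$ of the relators are the commutators of a longitude and a meridian of the circles.

For each of the $e+c$ edges choose a meridian $\mu$, using for the circles the one just mentioned. Add the relator $\mu^m$, where $m\geq2$ is the order of $\bar\rho(\mu)$. The resulting group $\Gamma'$ is a quotient of $\Gamma$ through which $\bar\rho$ factors.

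\smallskip
\noindent{\bf Step 2: a deformation.}
Lift the images of the $g$ generators to $SL_2(k)$. This defines a closed point of the $\Lambda$-scheme $(SL_2)^g$, whose local ring has dimension $3g+1$. Each word in the generators gives a matrix $W$ over this ring, with reduction $\overline W\in SL_2(k)$. We impose the following conditions.
\begin{enumerate}
\item For each of the $h-c$ ordinary relators we require $W=\pm I$, with the sign of $\overline W$. Since $\det W=1$, three equations suffice.

\item For each of the $e+c$ meridians, $m$ is equal to $\ell$ or prime to $\ell$. So there is a root of unity $\zeta\in\Lambda$ which reduces to an eigenvalue of $\overline W$ and whose square has order $m$. We require that the trace of $W$ be $\tau=\zeta+\zeta^{-1}$. This is one equation. It implies $W^m=\pm I$ by the Cayley--Hamilton theorem, since $x^2-\tau x+1$ divides $x^m-\zeta^m$ in $\Lambda[x]$.

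\item For each circle, with meridian $W$ and longitude $L$, we require $LWL^{-1}=\pm W$, with the sign that holds over $k$. The minus sign occurs only if $m=2$, and then $\tau=0$. Given the second condition, both sides therefore have the form $\left(\begin{smallmatrix}x&y\\u&\tau-x\end{smallmatrix}\right)$ with $x(\tau-x)-yu=1$, and they have the same non-scalar reduction. One of the partial derivatives $\tau-2x$, $-u$, $-y$ is thus a unit. Equality of the other two coordinates then forces equality of the third, so two equations suffice.
\end{enumerate}
Altogether there are $3(h-c)+(e+c)+2c=3g-3$ equations, all vanishing at the closed point. By Krull's height theorem they define a Noetherian local ring $(R,\mathfrak m)$ with residue field $k$ and $\dim R\ge4$. We obtain a representation $\rho:\Gamma\to\Gamma'\to SL_2(R)/\pm1$ lifting $\bar\rho$.

\smallskip
\noindent{\bf Step 3: $\rho$ is trivial on $\pi$.}
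Otherwise let $j\ge1$ be maximal such that $\rho(\pi)$ is trivial modulo $\mathfrak m^j$. We get a non-zero homomorphism $\pi\to\mathfrak{sl}_2(k)\otimes_k\mathfrak m^j/\mathfrak m^{j+1}$, and hence a non-zero homomorphism $f:\pi\to\mathfrak{sl}_2(k)$. It is equivariant for the action of $\Gamma$ on $\pi$ by conjugation and on $\mathfrak{sl}_2(k)$ by $\mathrm{Ad}\,\bar\rho$. As $\ell$ is odd, $\mathfrak{sl}_2(k)$ is irreducible under $PSL_2(q)$, so $f(\pi)$ spans it over $k$.

Let $\psi$ generate $H$. Since $\pi=[\pi,\Gamma_H]$, the set $f(\pi)$ lies in the image of $\mathrm{Ad}\,\bar\rho(\psi)-1$. This image is a proper subspace, because $\mathrm{Ad}\,\gamma$ has eigenvalue $1$ for every $\gamma\in SL_2(k)$. This is a contradiction.

\smallskip
\noindent{\bf Step 4: conclusion.}
By Step 3, $\rho$ has finite image. Let $D$ be a quotient of $R$ which is a domain of dimension at least four, and let $\Omega$ be an algebraic closure of its field of fractions.

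If $D$ has characteristic zero, a finite subgroup of $PGL_2(\Omega)$ maps onto $\bar\rho(G)$. Such a subgroup is cyclic, dihedral, $\AA_4$, $\SS_4$ or $\AA_5$. This is impossible for $q\ge7$.

If $D$ has characteristic $\ell$, it is a localisation of the $k$-algebra generated by the entries of the $g$ generating matrices. All words in these matrices have finite order, so their traces lie in $k$ and are equal to their reductions. The representation of the free group given by these matrices thus has the same character as its reduction, which is absolutely irreducible. The two are therefore conjugate by a matrix in $SL_2(\Omega)$. Hence $D$ has transcendence degree at most three over $k$, which contradicts $\dim D\ge4$.
\qed

\section{Group theoretical results}\label{s:groups}

Besides standard material, for which we refer to \cite{G}, we use the following two theorems. We write $O(G)$ for the largest normal subgroup of odd order.

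\begin{Theorem}[{\cite[Theorems 0--2]{Me2}}]\label{t:mec}
Suppose that $G$ contains a rotation $t$ of order two, and let $E$ be the layer (the maximal semisimple normal subgroup) of $\tilde G=G/O(G)$.
\begin{enumerate}
\item (Reni and Zimmermann) Every $2$-subgroup of $G$ is generated by at most four elements.
\item If $E\neq1$, then $\tilde G/E$ is solvable.
\item If the image of $t$ lies in $E$, then $E$ is $PSL_2(q)$ or a central product $SL_2(q)\times_{\ZZ/2}SL_2(q')$, with $q,q'\ge5$ odd.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Smith and Tyrer \cite{ST}]\label{t:st}
Let $p$ be an odd prime. Suppose that a finite group $F$ has a non-cyclic abelian Sylow $p$-subgroup $P$ with $|\N_F(P):\C_F(P)|=2$. Then either $F$ has a quotient of order $p$, or $F$ is $p$-solvable.
\end{Theorem}

\begin{Lemma}\label{l:share}
Let $H_1,H_2\le G$ be non-conjugate hyperelliptic subgroups whose orders are divisible by the same odd prime $p$. Then every hyperelliptic subgroup of odd type is conjugate to $H_1$ or $H_2$.
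\end{Lemma}

\demo
After conjugation, the subgroups $C_i\le H_i$ of order $p$ lie in one Sylow $p$-subgroup $P$. By Lemma~\ref{l:sylow}, $P$ is abelian and non-cyclic, and $C_1$, $C_2$ are its only subgroups of order $p$ generated by rotations. They are not conjugate, so $\N_G(P)\le\N_G(H_1)$. Thus each element of $\N_G(P)$ centralises or inverts $P$.

If $\N_G(P)$ centralises $P$, then $G$ has a normal $p$-complement by Burnside's theorem. Otherwise $P$ lies in the derived subgroup of $G$, and Theorem~\ref{t:st} applies. In both cases $G$ is $p$-solvable.

Let $H_3$ be hyperelliptic, with a subgroup $C_3$ of odd prime order $r$. Being $p$-solvable, $G$ has a Hall $\{p,r\}$-subgroup $B$ \cite[Theorem 6.3.5]{G}. After conjugating $B$ and $H_3$, we may assume that $B$ contains $P$ and $C_3$. Since $|B|$ is odd, Lemma~\ref{l:sylow} shows that each Sylow subgroup of $B$ is central in its normaliser in $B$. By Burnside's theorem, $B$ is abelian. So $C_1$ and $C_2$ lie in $A(H_3)$. By Lemma~\ref{l:basic} one of them lies in $H_3$, and $H_3$ is $H_1$ or $H_2$.
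\qed

\begin{Lemma}\label{l:chief}
Let $Y_1/Y_0$ be a chief factor of $G$ which is non-abelian, or is a $2$-group of order greater than two. Then every subgroup $C$ of odd prime order $p$ of a hyperelliptic subgroup acts non-trivially on $Y_1/Y_0$.
\end{Lemma}

\demo
Suppose that $C$ lies in $B=\C_G(Y_1/Y_0)$. Let $P\ge C$ be a Sylow $p$-subgroup of $B$, and put $N=\N_G(P)$. By the Frattini argument, $G=BN$. The group $Y_1$ normalises $Y_0P$, which has $P$ as a Sylow subgroup, so the same argument gives $Y_1=Y_0(Y_1\cap N)$. Hence $Y_1/Y_0$ is isomorphic to a chief factor of $N$. But, by Lemma~\ref{l:sylow}, $N$ has an abelian normal subgroup of odd order whose index is a power of two. Its chief factors are therefore abelian, and those of even order have order two.
\qed

\begin{Proposition}\label{p:primes}
Suppose that $G$ is generated by large hyperelliptic subgroups, and that one of them is invertible in $G$. Then at most two odd primes divide the orders of the hyperelliptic subgroups of $G$.
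\end{Proposition}

\demo
Let $\Pi$ be the set of these primes. By Proposition~\ref{p:forest} there is a rotation $t\in O^2(G)$ of order two, and a subgroup $\AA_4$ fixing a point. Let $V$ be the Klein subgroup of this $\AA_4$.

\smallskip
\noindent{\bf Case 1.} \emph{Some chief factor of $G$ is a $2$-group of order greater than two.}

Its order is at most $16$ by Theorem~\ref{t:mec}, so $G$ acts on it through a subgroup $\overline G$ of $GL_4(2)\cong\AA_8$. Lemma~\ref{l:chief} gives $\Pi\subset\{3,5,7\}$. Suppose that $5,7\in\Pi$. The only subgroups of $\AA_8$ of order divisible by $35$ are $\AA_7$ and $\AA_8$. In both, a Sylow $7$-subgroup is normalised but not centralised by an element of order three. The normaliser of a Sylow $7$-subgroup of $G$ maps onto that of its image in $\overline G$, so this contradicts Lemma~\ref{l:sylow}.

\smallskip
\noindent{\bf Case 2.} \emph{Every chief factor of $G$ which is a $2$-group has order two.}

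Let $G^\infty$ be the last term of the derived series. In the solvable group $G/G^\infty$ all chief factors of even order are central, so this group has a normal $2$-complement. Hence $t$ and $V$, which lie in $O^2(G)$, lie in $G^\infty$.

We use the notation of Theorem~\ref{t:mec}, and denote images in $\tilde G$ by a tilde. If $E=1$, the largest normal $2$-subgroup of $\tilde G$ contains its centraliser. Elements of odd order centralise this subgroup, as they act trivially on the chief factors inside it. Then $\tilde G$ is a $2$-group, which contradicts $t\in O^2(G)$. So $E\ne1$. By Theorem~\ref{t:mec}, $E$ is the image of $G^\infty$ and is one of the groups listed in Part 3.

Let $E_1$ be a component of $E$, with simple quotient $Q=PSL_2(q)$. We claim that $q\le9$. Assume that $q\ge11$.

Since $|O(G)|$ is odd, $\C_{\tilde G}(\tilde t)$ is the image of $\C_G(t)$. It therefore has an abelian subgroup $\tilde A$ of index at most two, outside of which all elements are involutions. In particular $\tilde t$ is not central in $E$. All non-central involutions of $E$ are conjugate in $E$, so $\tilde G=E\,\C_{\tilde G}(\tilde t)$.

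The group $\C_E(\tilde t)$ contains a cyclic subgroup $T\le E_1$ whose image in $Q$ has order $(q\pm1)/2$, and an element inverting $T$. As $|T|>2$, we have $T\le\tilde A$, and the inverting element is not in $\tilde A$. Therefore $\tilde G=E\tilde A$. The group $\tilde A$ centralises $T$ and so normalises $E_1$. We obtain a homomorphism
$$\bar\rho:G\longrightarrow Aut(Q)=P\Gamma L_2(q),$$
whose image contains $Q$.

Let $\sigma$ be the field automorphism associated with an element of $\tilde A$. This element centralises a generator $\gamma$ of the image of $T$. So $\sigma$ fixes $(\mathrm{tr}\,\gamma)^2/\det\gamma=\lambda+\lambda^{-1}+2$, where the ratio $\lambda$ of the eigenvalues of $\gamma$ has order $(q\pm1)/2$. If $\sigma\ne1$, its fixed field has $q_0\le\sqrt q$ elements, and $\lambda^{q_0}=\lambda^{\pm1}$. This gives $(q-1)/2\le\sqrt q+1$, that is $q\le9$. Thus $\sigma=1$, and $\bar\rho(G)\le PGL_2(q)$.

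The three involutions of $\tilde V\le E$ are conjugate in $\tilde G$, and the centre of $E$ has order at most two, so they are not central in $E$. A non-central involution of $E$ acts non-trivially on $Q$. Hence $\bar\rho$ is injective on $V$, which contradicts Proposition~\ref{p:deform}. This proves the claim.

It follows that $G$ has a chief factor $Q$ or $Q\times Q$, with $Q=PSL_2(q)$ and $q\in\{5,7,9\}$. Only two odd primes divide the order of its automorphism group, so $|\Pi|\le2$ by Lemma~\ref{l:chief}.
\qed

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

The number of conjugacy classes in a family of subgroups does not decrease when $G$ is replaced by the subgroup which they generate. We make this reduction in each of the two parts of the proof.

\subsection{Subgroups of order greater than two}

We assume that $G$ is generated by its large hyperelliptic subgroups. If none of them is invertible in $G$, Proposition~\ref{p:link} shows that there are at most three classes.

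Suppose that one of them is invertible. Among three classes of odd type, two would have orders with a common odd prime factor, by Proposition~\ref{p:primes}. This contradicts Lemma~\ref{l:share}. So there are at most two classes of odd type, and it remains to prove that there is at most one class of large hyperelliptic $2$-groups.

Let $H$ and $H'$ be two such groups which are not conjugate. By Proposition~\ref{p:forest}, some $\AA_4\le G$ fixes a point. Let $V$ be its Klein subgroup, and let $S\ge V$ be a Sylow $2$-subgroup of $G$. After conjugation, $H,H'\le S$. By Lemma~\ref{l:two} the two groups commute and are normal in $S$, and the involutions of $V$ are rotations. By Remark~\ref{r:norm}, $A(H)=A(H')$; call this group $A$.

By Lemma~\ref{l:basic}, the only rotations of order two in $A$ are those of $H$ and $H'$. Hence $V\cap A$ has order two and, by symmetry, we may assume that it lies in $H$. An element of $V\setminus A$ is an inversion of $H'$, and it is conjugate in $\AA_4$ to the involution of $H$. So the axis of $H'$ meets the axis of a conjugate of $H$, and these two axes are distinct. The only finite subgroup of $SO(3)$ with two distinct axes of orders divisible by four is $\SS_4$, in which all such axes are conjugate. Thus $H$ and $H'$ are conjugate, a contradiction.

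\subsection{Subgroups of arbitrary order}

We now assume that $G$ is generated by all its hyperelliptic subgroups. If none has order two, the first part applies. Otherwise we may use Lemma~\ref{l:two} and Theorem~\ref{t:mec}.

Let $s$ be the number of conjugacy classes of involutions with fixed points. There are at most $s$ classes of hyperelliptic subgroups of even order, by Lemma~\ref{l:basic}, and at most three of odd order, by the first part. It suffices to show that $s\le9$, and that $s\le6$ if some hyperelliptic subgroup has odd order.

\smallskip
\noindent{\bf Case 1.} \emph{There is no polyhedral vertex.}

Let $d$ be the dimension of $Hom(G,\ZZ/2)$. By Remark~\ref{r:cycle} and Lemma~\ref{l:count}, $s\le\max(1,3d-3)$. Theorem~\ref{t:mec} gives $d\le4$, so $s\le9$.

Let $H$ be hyperelliptic of odd order. Take a subgroup of prime order $p$ of $H$, and a Sylow $p$-subgroup $P$ of $G$ containing it. By the Frattini argument, $G=O^2(G)\,\N_G(P)$. By Lemmas~\ref{l:basic} and \ref{l:sylow}, $\N_G(P)$ is generated by $H$ and three further elements. Hence $d\le3$ and $s\le6$.

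\smallskip
\noindent{\bf Case 2.} \emph{Some $\AA_4\le G$ fixes a point.}

We show that $s\le6$. Write $\AA_4=V\rtimes\langle g\rangle$, and let $S\ge V$ be a Sylow $2$-subgroup of $G$, embedded in $SO(4)$ as in Lemma~\ref{l:two}. Let $S_0$ be the subgroup generated by the elements of $S$ with fixed points. Every involution of $G$ with fixed points has a conjugate in $S_0$.

Assume that $s\ge7$. The space $\S^3/S_0$ is simply connected \cite{A}, hence is $\S^3$. Applying Remark~\ref{r:cycle} and Lemma~\ref{l:count} to this quotient, we find that $S_0$ maps onto $(\ZZ/2)^4$.

Let $Q_l,Q_r\le\S^3$ be the preimages of the two projections of $S_0$. Write the involutions of $V$ as $[a_i,b_i]$, $i\in\ZZ/3$, numbered so that $g$ increases $i$ by one. The $a_i$ generate a quaternion group $R_l\le Q_l$ of order eight, and the $b_i$ a quaternion group $R_r\le Q_r$. In particular $Q_l$ and $Q_r$ are generalised quaternion groups.

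The kernel of $S_0\to(S_0)_l$ is a normal subgroup of $Q_r$. Every proper normal subgroup of $Q_r$ is the normal closure of one element, and $(S_0)_l$ has two generators. Since $S_0$ maps onto $(\ZZ/2)^4$, the kernel is the whole of $Q_r$. Thus $S_0=Q_l\times_{\ZZ/2}Q_r$.

In a generalised quaternion group the elements of order four form three conjugacy classes, each closed under change of sign. The involutions with fixed points in $S_0$ are the $[a,b]$ with $a$ and $b$ of order four. They therefore form exactly nine $S_0$-classes.

Put $z=[-1,1]$, $B=V\times\langle z\rangle$ and $P=R_l\times_{\ZZ/2}R_r$. Each involution of $V$ is a rotation of which the other two are inversions. By Remark~\ref{r:norm}, $|\C_G(V)|\le8$, so $\C_G(V)=B$ and $g$ normalises $B$. As $z$ is the only involution of $B$ without fixed points, it is central in $\N_G(B)$. The elements of $\N_G(B)$ acting trivially on $B/\langle z\rangle$ form a normal subgroup, of order at most
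$$|B|\cdot|Hom(B/\langle z\rangle,\langle z\rangle)|=32.$$
This subgroup contains $P$, so it equals $P$. Hence $g$ normalises $P$. Having odd order, it normalises each of the only two quaternion subgroups $R_l$ and $R_r$ of $P$. Consequently $[a_i,b_j]$ is conjugate in $G$ to $[a_{i+1},b_{j+1}]$ for all $i$ and $j$.

If $S_0=P$, this gives $s\le3$. Otherwise we may suppose that $Q_l\neq R_l$. Then two of the $a_i$ are conjugate in $Q_l$, and it follows that all nine elements $[a_i,b_j]$ are conjugate in $G$. The $a_i$ meet at least two classes of $Q_l$, and the $b_j$ at least two classes of $Q_r$. So at least four of the nine $S_0$-classes fuse in $G$, and $s\le6$. This contradicts our assumption and completes the proof of Theorem~\ref{t:main}.
\qed

\medskip
Corollary~\ref{c:groups} follows, because every non-trivial subgroup of a cyclic group generated by a rotation of $\S^3$ is hyperelliptic.

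\section{Proof of Theorem~\ref{t:irr}}\label{s:irr}

The $3$-sphere covers only the trivial knot, so it is enough to prove the following statement.

\begin{Theorem}\label{t:diff}
If $M\neq\S^3$ is irreducible, then $Diff^+(M)$ has at most three conjugacy classes of hyperelliptic subgroups of odd prime order.
\end{Theorem}

Corollary~\ref{c:primes} is a consequence. Indeed, the prime summands of the $p$-fold cyclic branched cover of a knot are the covers of its prime factors, and these are irreducible. If $M\ne\S^3$ is such a cover for four odd primes, the same therefore holds for each of its prime summands.

Assume that $\psi_1,\dots,\psi_4$ are hyperelliptic rotations of odd prime orders generating pairwise non-conjugate subgroups. By Theorem~\ref{t:main}, $M$ is not hyperbolic. For Seifert fibred manifolds, Theorem~\ref{t:diff} is proved in \cite[Section 6.1]{BFMPZ}. So $M$ has a non-trivial JSJ-decomposition.

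We use the following results of Boileau and Paoluzzi \cite{BP}; see also \cite[Section 6.2]{BFMPZ}.
\begin{itemize}
\item[(a)] The dual graph of the decomposition is a tree. After conjugation, each $\psi_i$ preserves the decomposition and acts geometrically on the pieces. Its axis lies in the interior of one piece \cite[Lemma 1]{BP}.
\item[(b)] A Seifert piece $W$ has planar base. If $\psi_i$ preserves $W$ and acts non-trivially on its base, then the base of $W/\psi_i$ is a sphere with exactly three special points (holes or cone points), and both kinds occur \cite[proof of Lemma 6]{BP}.
\item[(c)] At most two of the $\psi_i$ have a given order. If two do, then after conjugating one of them they commute on the union of the pieces which both preserve \cite[Theorem 1 and Proposition 2]{BP}.
\item[(d)] Two hyperelliptic groups of odd prime order which act geometrically and coincide on an invariant hyperbolic piece are conjugate in $Diff^+(M)$ \cite[Lemma 10]{BP}.
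\end{itemize}
The last two facts are not needed when the four orders are distinct, as they are in Corollary~\ref{c:primes}. We assume that the conjugations in (a) and (c) have been made. Call a piece \emph{invariant} if all four rotations preserve it. Invariant pieces exist: the rotations fix the centre of the tree, and cannot invert an edge because their orders are odd.

\subsection{Finite groups attached to the invariant pieces}

\begin{Lemma}\label{l:finite}
Let $W$ be an invariant piece. After conjugating the $\psi_i$ by diffeomorphisms which preserve each piece and are isotopic to the identity, their restrictions to $W$ generate a finite group $G_W$. In $G_W$ the four subgroups $\langle\psi_i\rangle$ are pairwise non-conjugate.
\end{Lemma}

\demo
If $W$ is hyperbolic, the restrictions can be taken to be isometries. Every element of $G_W$ extends to $M$, so (d) gives the last assertion.

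Let $W$ be Seifert fibred. Suppose that a rotation of order $p$ acts non-trivially on the base. By (b), the base of $W$ has one orbit of $p$ special points and at most two other special points. If there are $p+2$ in all, both kinds occur. A rotation of prime order $p'>p$ acting non-trivially on the base would force the total to be $p'=p+2$, and would permute all the special points transitively. This is impossible.

So the rotations acting non-trivially on the base have the same order, and they commute by (c). Choose a circle action along the fibres commuting with them, and conjugate the other rotations into this circle. Then $G_W$ is finite abelian.

Suppose that two of the subgroups coincide in $G_W$. Then the two original groups already coincide on $W$: either they were conjugated simultaneously, or they commute and translate along the fibres. They commute on the connected union $Y$ of the pieces which both preserve, so they coincide on $Y$. Choose generators $\psi$ and $\psi'$ which agree on $Y$. These permute the components of $M\setminus Y$ freely and in the same way. Choose one component $U$ in each orbit. The map equal to the identity on $Y$ and to $\psi'^j\psi^{-j}$ on $\psi^j(U)$ conjugates $\psi$ to $\psi'$, a contradiction.
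\qed

\medskip
Each component $U$ of the closure of $M\setminus W$ is bounded by one torus. This torus has a unique slope $\lambda_U$ which is rationally null-homologous in $U$. Let $M_W$ be obtained by replacing every $U$ by a solid torus with meridian $\lambda_U$; a filling of this kind is also used in \cite[Section 6.2]{BFMPZ}. The group $G_W$ permutes the slopes, so its action extends to $M_W$.

\begin{Lemma}\label{l:fill}
Each $\psi=\psi_i$ is a hyperelliptic rotation of $M_W$. Its axis is unchanged if it lies in $W$. If it lies in a component $U$, the new axis is the core of the solid torus replacing $U$.
\end{Lemma}

\demo
The image $\overline U$ of a component $U$ in $M/\psi=\S^3$ is a knot exterior, possibly a solid torus. The slope $\lambda_U$ projects to the slope $\bar\lambda$ which is null-homologous in $\overline U$. Replacing $\overline U$ by a solid torus with meridian $\bar\lambda$ gives $\S^3$ again. Doing this for each $\overline U$ in turn, we get $M_W/\psi=\S^3$.

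If $\psi(U)\neq U$, then $\psi$ has no fixed point in the new solid torus. Suppose that $\psi(U)=U$. If $U$ does not contain the axis, the cover $U\to\overline U$ is unbranched. Then $\bar\lambda$ lifts to closed curves, and $\psi$ acts freely on the new solid torus. If $U$ contains the axis, the slope null-homologous in the complement of $\overline U$ lifts to closed curves. Together with $\bar\lambda$ it generates $H_1(\partial\overline U)$. Since $\partial U$ is connected, the preimage of $\bar\lambda$ is connected, and $\psi$ rotates the new solid torus about its core.
\qed

\begin{Lemma}\label{l:axes}
There are two $G_W$-invariant circles in $M_W$ such that the axis of each $\psi_i$ is one of them. A circle which is the axis of two of the $\psi_i$ is the core of one of the new solid tori.
\end{Lemma}

\demo
By Lemmas~\ref{l:finite} and \ref{l:fill} and Theorem~\ref{t:main}, $M_W=\S^3$. We may thus assume that $G_W\le SO(4)$ \cite{DL}. Each of its projections to $SO(3)$ is generated by elements of odd order, so it is cyclic, $\AA_4$ or $\AA_5$.

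Suppose that the left one, say, is not cyclic. A Sylow subgroup of odd order lies in a maximal torus, so there are at most two classes of subgroups of each odd prime order generated by rotations. The four orders must then be $3,3,5,5$, and the projection is $\AA_5$. After conjugation, the two subgroups of order five generate the $5$-torsion of a maximal torus, which contains an element $[a,1]$ of order five. The normal closure of $[a,1]$ in $G_W$ is a binary icosahedral group, and contains an element $[a',1]$ inverting $[a,1]$. This element exchanges the two subgroups, contradicting Lemma~\ref{l:finite}. So $G_W$ lies in a maximal torus, and the first assertion follows.

Suppose that $\psi_1$ and $\psi_2$ have the same axis, and that it is not a core. Then it lies in $W$, and it is their axis in $M$ as well. Each component $U$ covers its image in $M/\psi_1=\S^3$ without branching, so this image has incompressible boundary. As $\S^3$ contains no incompressible torus, the manifold $W/\psi_1$ has compressible boundary.

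The rotation $\psi_2$ induces a non-trivial map of odd order of $W/\psi_1$, which fixes the branch knot pointwise. By the equivariant loop theorem \cite{MY}, there is a compressing disc $D$ whose translates under this map are equal or disjoint. If $D$ meets the branch knot, it is invariant, and so meets it transversely in one point. In either case the preimage of $D$ in $W$ consists of discs with essential boundary. This contradicts the incompressibility of $\partial W$.
\qed

\subsection{End of the proof}

Consider the pairs $(W,U)$ in which $W$ is an invariant piece, and $U$ is a complementary component preserved by all four rotations and containing the axes of at least two of them. Such pairs exist by Lemmas~\ref{l:fill} and \ref{l:axes}, since two of the four rotations share an axis in $M_W$. Choose a pair for which $U$ contains the fewest pieces.

Let $W'\subset U$ be the piece adjacent to $W$; it is invariant. Let $c\subset M_{W'}$ be the core of the solid torus replacing the complementary component of $W'$ which contains $W$. At least two of the rotations have an axis different from $c$ in $M_{W'}$.

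If $c$ is one of the two circles of Lemma~\ref{l:axes}, these rotations share the other circle as their axis. If it is not, two of the four rotations again share an axis different from $c$. By Lemma~\ref{l:axes}, this common axis is an invariant core. It corresponds to a complementary component $U'$ of $W'$ which is preserved by all four rotations, contains two of their axes, and is strictly contained in $U$. The pair $(W',U')$ contradicts the choice of $(W,U)$. This proves Theorem~\ref{t:diff}, and with it Theorem~\ref{t:irr}.
\qed

\end{document}
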